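# A short proof that Smith's octonionic algebra is 3-Calabi–Yau

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. P. Smith constructed from the octonions an algebra $A$ with seven generators and seven quadratic relations, and proved that it is 3-Calabi–Yau. We prove this directly from the definition, over every field. Two inductions on degree, each a few lines long, show that the grad–curl–div complex of the seven-dimensional cross product is a bimodule resolution of $A$. No Gröbner basis, Hilbert series, Ore extension or Koszul duality is used. Koszulness, the Hilbert series and graded coherence follow as corollaries.

## 1. Introduction

Let $\varepsilon^{ijm}$, for $1\le i,j,m\le7$, be the alternating symbol that equals $1$ on the triples
$$123,\quad145,\quad167,\quad246,\quad275,\quad374,\quad365$$
and vanishes except on permutations of these triples. These are the structure constants of the imaginary octonions: $\operatorname{Im}(o_io_j)=\sum_m\varepsilon^{ijm}o_m$. For a field $k$, Smith's algebra [S] is
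$$A=k\langle x_1,\dots,x_7\rangle/(r_1,\dots,r_7),\qquad r_m=\sum_{i,j}\varepsilon^{ijm}x_ix_j,\qquad \deg x_i=1.$$
Write $A^{\mathrm e}=A\otimes A^{\mathrm{op}}$. The main theorem of [S] is the following.

**Theorem 1** ([S, Theorem 5.7]). *For every field $k$, the algebra $A$ is 3-Calabi–Yau. More precisely, it has a self-dual bimodule resolution*
$$0\to A^{\mathrm e}(-3)\to A^{\mathrm e}(-2)^7\to A^{\mathrm e}(-1)^7\to A^{\mathrm e}\to A\to0.$$
*The groups $\operatorname{Ext}^i_{A^{\mathrm e}}(A,A^{\mathrm e})$ vanish for $i\ne3$, and $\operatorname{Ext}^3_{A^{\mathrm e}}(A,A^{\mathrm e})\cong A(3)$ as graded bimodules.*

We also derive these companion results from [S], where part (iv) is credited to Piontkovski.

**Corollary 2.** *Over every field $k$:*

(i) *$A$ is Koszul of global dimension $3$, with Hilbert series $(1-7t+7t^2-t^3)^{-1}$.*

(ii) *$\operatorname{Ext}^i_A(k,A)$ is $k(3)$ for $i=3$ and is zero otherwise.*

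(iii) *The quadratic dual $A^!$ is a symmetric Frobenius algebra with Hilbert series $1+7t+7t^2+t^3$.*

(iv) *$A$ is left and right graded coherent.*

### Previous proofs

There are two established routes to Theorem 1.

*Gröbner bases.* Smith finds a monomial basis of $A$ by the diamond lemma and counts it to get the Hilbert series. The Poincaré–Birkhoff–Witt theorem shows that $A$ is a domain. A dimension count then gives Koszulness. Finally he shows that $A^!$ is symmetric, and applies Van den Bergh's bimodule Koszul resolution and Bocklandt's self-duality criterion.

This route can be shortened using Bocklandt's Gröbner criterion for potentials [B, §5.1]. The proof of that criterion still needs the diamond lemma, a count of normal words, a comparison of Hilbert series and a separate injectivity argument.

*Ore extensions.* Smith also shows that $A$ is an Ore extension of one of Zhang's regular algebras of dimension two [Z]. From this description, Berger and Solotar [BS] deduce Theorem 1 in characteristic zero, using Koszulness and a Hilbert series criterion. Their result also covers Suárez-Álvarez's generalization of $A$ to oriented Steiner triple systems. He, Van Oystaeyen and Zhang [HVZ] instead build a mapping cone over Zhang's resolution, compute Yoneda products, and apply a Calabi–Yau criterion for Koszul algebras. They also prove coherence.

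In related work, Koszulness for 3-forms of rank seven appears in Roos [R, Theorem 2.2]. Dubois-Violette and Torrecillas [DT] prove the Calabi–Yau property for all 3-regular exterior 3-forms in dimension at most seven over an algebraically closed field.

### What is new

The self-dual bimodule complex of a potential, and its exactness at the right-hand end, are standard [B, G]. We reprove both. The real difficulty is exactness at the two leftmost terms, and both routes above obtain it by first determining the size or structure of $A$.

The new ingredient is Lemma 3, which deduces exactness at those two terms directly from exactness at the next one. It applies to bimodules as it stands, so no one-sided resolution has to be built first. The proof of Theorem 1 is contained in Section 2 and quotes no results. Apart from the alternating property, it uses only the three triples $123$, $145$, $167$. It works verbatim over any commutative ground ring, including $\mathbb Z$.

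Inductions in which a syzygy problem reproduces itself are familiar from Koszul filtrations [CTV], but I have not found the present argument in the literature.

Section 3 proves Corollary 2. Section 4, which is not needed for Smith's results, extends the argument to other cubic potentials.

## 2. Proof of Theorem 1

### 2.1. The exactness lemma

Let $E$ be a ring, not necessarily commutative, and let $e_1,\dots,e_7$ be the standard basis of $E^7$. For $a,b\in E^7$ put
$$a\cdot b=\sum_i a_ib_i,\qquad (a\times b)_m=\sum_{i,j}\varepsilon^{ijm}a_ib_j.$$
We need two identities:
$$(a\times b)\cdot c=a\cdot(b\times c),\tag{1}$$
$$e_1\times a=(0,\,-a_3,\,a_2,\,-a_5,\,a_4,\,-a_7,\,a_6).\tag{2}$$
The first is the cyclic symmetry of $\varepsilon$. The second is read off from the triples containing $1$.

Suppose $y\in E^7$ satisfies $y\times y=0$. Define
$$\operatorname{grad}c=cy,\qquad \operatorname{curl}a=a\times y,\qquad \operatorname{div}a=a\cdot y.$$
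Then $\operatorname{curl}\operatorname{grad}c=c(y\times y)=0$ and $\operatorname{div}\operatorname{curl}a=a\cdot(y\times y)=0$. So we have a complex of left $E$-modules
$$K(E,y):\qquad 0\to E\xrightarrow{\ \operatorname{grad}\ }E^7\xrightarrow{\ \operatorname{curl}\ }E^7\xrightarrow{\ \operatorname{div}\ }E.$$

**Lemma 3.** *Suppose that $E$ is $\mathbb N$-graded, that each $y_i$ has degree one, and that $\ker\operatorname{div}=\operatorname{im}\operatorname{curl}$. Then $\ker\operatorname{curl}=\operatorname{im}\operatorname{grad}$, and $\operatorname{grad}$ is injective.*

*Proof.* All maps are homogeneous, so we may take all elements to be homogeneous. We prove two claims by induction on degree. Both are trivial in negative degrees.

**(a)** *If the first coordinate of $a\times y$ is zero, then $a=cy+de_1$ for some $c,d\in E$, and hence $a\times y=d(e_1\times y)$.*

By (1), $(e_1\times a)\cdot y=e_1\cdot(a\times y)=0$. The hypothesis therefore gives
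$$e_1\times a=b\times y,\qquad \deg b=\deg a-1.$$
By (2), the first coordinate of $b\times y$ is zero. By induction, $b\times y=c(e_1\times y)$ for some $c\in E$. Thus $e_1\times(a-cy)=0$, and (2) gives $a-cy\in Ee_1$.

**(b)** *If $d\in E$ and $dy_2=0$, then $d=0$.*

Since $(de_2)\cdot y=0$, we have $de_2=b\times y$ for some $b$. This vector has first coordinate zero, so (a) gives
$$de_2=c(e_1\times y),\qquad \deg c=\deg d-1.$$
By (2), the second and third coordinates read $d=-cy_3$ and $0=cy_2$. By induction $c=0$, so $d=0$.

Claim (b) shows that $\operatorname{grad}$ is injective. If $a\times y=0$, then (a) gives $a=cy+de_1$ with $d(e_1\times y)=0$. The third coordinate is $dy_2=0$, so $d=0$ by (b). Hence $a=\operatorname{grad}c$. ∎

### 2.2. The resolution

Now let $E=A^{\mathrm e}$, with product $(u\otimes v)(u'\otimes v')=uu'\otimes v'v$. Bimodules over $A$ are left $E$-modules via $(u\otimes v)z=uzv$. Put
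$$y_i=x_i\otimes1-1\otimes x_i.$$
We have $[y_i,y_j]=[x_i,x_j]\otimes1-1\otimes[x_i,x_j]$. Since $r_m=\sum_{i<j}\varepsilon^{ijm}[x_i,x_j]$, it follows that $(y\times y)_m=r_m\otimes1-1\otimes r_m=0$. So $K(E,y)$ is defined.

The formula
$$(u\otimes v)y_i=ux_i\otimes v-u\otimes x_iv\tag{3}$$
shows that multiplication $E\to A$ kills $\operatorname{im}\operatorname{div}$. It also shows that $u\otimes v\equiv uv\otimes1$ modulo $\operatorname{im}\operatorname{div}$. Hence $\operatorname{coker}\operatorname{div}=A$.

We check the hypothesis of Lemma 3 by the usual argument with the universal derivation. Let $C$ be the $A$-bimodule $E^7/\operatorname{im}\operatorname{curl}$. Let $D:k\langle x_1,\dots,x_7\rangle\to C$ be the derivation sending $x_i$ to the class of $e_i$. In $C$ we have
$$D(r_m)=\sum_{i,j}\varepsilon^{ijm}\big((x_i\otimes1)e_j+(1\otimes x_j)e_i\big)=\sum_{i,j}\varepsilon^{mij}y_ie_j=\operatorname{curl}e_m=0.$$
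So $D$ descends to $A$. Define a $k$-linear map $s:E\to C$ by $s(u\otimes v)=D(u)v$. By (3),
$$s\big(\operatorname{div}((u\otimes v)e_i)\big)=D(ux_i)v-D(u)x_iv=uD(x_i)v=(u\otimes v)e_i.$$
Thus $s\circ\operatorname{div}$ is the projection $E^7\to C$, and so $\ker\operatorname{div}=\operatorname{im}\operatorname{curl}$.

By Lemma 3, $K(E,y)$ is a free bimodule resolution of $A$. Its maps have entries of degree one, which gives the shifts in Theorem 1.

### 2.3. Self-duality

Identify $b\in E^7$ with the functional $a\mapsto a\cdot b$. By (1), the three maps of the dual complex $\operatorname{Hom}_E(K(E,y),E)$ are, in order,
$$c\mapsto yc,\qquad b\mapsto y\times b,\qquad b\mapsto y\cdot b.$$
The flip $\tau(u\otimes v)=v\otimes u$ is an involutive anti-automorphism of $E$ with $\tau(y_i)=-y_i$. Applying it coordinatewise, and using that $\varepsilon$ is alternating, we get
$$\tau(yc)=-\operatorname{grad}\tau(c),\qquad \tau(y\times b)=\operatorname{curl}\tau(b),\qquad \tau(y\cdot b)=-\operatorname{div}\tau(b).\tag{4}$$

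The bimodule structure on the dual complex is the inner one, $z*b=b\,\tau(z)$ for $z\in E$, and it satisfies $\tau(z*b)=z\,\tau(b)$. Changing the signs of differentials does not change the isomorphism class of a complex. So (4) shows that the dual complex is isomorphic to $K(E,y)$ as a complex of bimodules.

Its cohomology is therefore $A$ in cohomological degree $3$ and zero elsewhere. Its last term is $\operatorname{Hom}_E(E(-3),E)=E(3)$, so $\operatorname{Ext}^3_E(A,E)\cong A(3)$. This proves Theorem 1. ∎

## 3. Proof of Corollary 2

Write $x=(x_1,\dots,x_7)\in A^7$. The anti-automorphism $x_i\mapsto-x_i$ of the free algebra sends $r_m$ to $-r_m$. It therefore induces an anti-automorphism $\sigma$ of $A$, and it suffices to treat left modules.

**(i)** The augmented bimodule resolution is a bounded exact complex of free right $A$-modules, so it splits on that side. Applying $-\otimes_AN$ gives a free resolution of length at most $3$ of any left module $N$. For $N=k$, formula (3) shows that this resolution is $K(A,x)$:
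$$0\to A(-3)\to A(-2)^7\to A(-1)^7\to A\to k\to0.\tag{5}$$
It is linear, hence minimal. So $A$ is Koszul of global dimension $3$. Taking Euler characteristics in (5) gives the Hilbert series.

**(ii)** The identities (4) hold with $(A,x,\sigma)$ in place of $(E,y,\tau)$. Hence the dual of $K(A,x)$ has cohomology $k(3)$ in degree $3$ and none elsewhere.

**(iii)** By definition, $A^!$ is the tensor algebra on $k^7$ modulo the kernel of $\times:k^7\otimes k^7\to k^7$. For a Koszul algebra, $\dim A^!_i=\dim\operatorname{Ext}^i_A(k,k)$ [Pr]. By (5) these dimensions are $1,7,7,1$, followed by zeros.

Let $B=k\oplus k^7\oplus k^7\oplus k$ be the unital graded algebra in which $B_1\times B_1\to B_2$ is the cross product and both products of $B_1$ with $B_2$ are the dot product. By (1), $B$ is associative. It is generated in degree one, because every $e_m$ is a cross product, and it satisfies the relations of $A^!$. Comparing dimensions gives $A^!\cong B$. The projection $B\to B_3=k$ is a trace with nondegenerate pairing, because the dot product is symmetric and nondegenerate.

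**(iv)** We use the same commutative quotient as [S, Proposition 7.3], but a rank computation replaces the explicit basis of its kernel. Let $S=k[\xi,\eta]$, and map $A$ onto $S$ by
$$x\mapsto\bar x=(\xi,\eta,0,0,0,0,0).$$
By (5), $\operatorname{Tor}^A_2(S,k)$ is $\ker\operatorname{curl}/\operatorname{im}\operatorname{grad}$ in $K(S,\bar x)$.

By (2), the matrix of $\operatorname{curl}$ has rank $6$ at $(\xi,\eta)=(1,0)$. So it has rank at least $6$ over $k(\xi,\eta)$, and its kernel over that field is spanned by $\bar x$. If $f\in k(\xi,\eta)$ and $f\bar x\in S^7$, then $f\in S$, because $\xi$ and $\eta$ are coprime. Thus $\operatorname{Tor}^A_2(S,k)=0$. The minimal graded free resolution of the right $A$-module $S$ therefore has length at most one.

The rest is the argument behind Piontkovski's criterion [Pi, Proposition 3.2]. Let $I$ be a finitely generated graded left ideal. Choose a graded exact sequence $0\to Z\to P\to I\to0$ with $P$ free of finite rank. Since
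$$\operatorname{Tor}_1^A(S,I)=\operatorname{Tor}_2^A(S,A/I)=0,$$
the $S$-module $S\otimes_AZ$ embeds in $S\otimes_AP$. It is finitely generated because $S$ is noetherian. So $k\otimes_AZ$ is finite-dimensional, and $Z$ is finitely generated by the graded Nakayama lemma. Hence $I$ is finitely presented. ∎

## 4. The same argument for other potentials

Let $n\ge3$, and let $w^{ijm}\in k$, for $1\le i,j,m\le n$, satisfy only the cyclic symmetry $w^{ijm}=w^{jmi}$. Define $\times$ using $w$ in place of $\varepsilon$. Identity (1) still holds. Put $r_m=(x\times x)_m$ and $A_w=k\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_n)$.

The vector $e_1$ of Lemma 3 can be replaced by a sequence of vectors, of the kind used in [ATV] to describe point modules.

**Theorem 4.** *Suppose there are nonzero vectors $p_i\in k^n$, for $i\in\mathbb Z$, such that*
$$\{v\in k^n: p_i\times v=0\}=kp_{i+1}\quad\text{for all } i.$$
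*Then $A_w$ is Koszul and 3-Calabi–Yau.*

*Proof.* Write $A=A_w$. In the bimodule complex of §2.2, replace $\operatorname{curl}$ by right multiplication by the matrix
$$H_{mj}=\sum_i\big(w^{mij}\,x_i\otimes1+w^{mji}\,1\otimes x_i\big).$$
Its $m$th row is the Leibniz expansion of $D(r_m)$. By (3), $\sum_jH_{mj}y_j=r_m\otimes1-1\otimes r_m=0$. Cyclic symmetry gives $\tau(H_{mj})=H_{jm}$, and hence also $\sum_jy_jH_{jm}=0$. We obtain a complex $P$, which is self-dual via $\tau$ as in §2.3.

The argument with $D$ and $s$ shows that $P_2\to P_1\to P_0\to A\to0$ is exact. This sequence splits as a sequence of right modules. So $\ker\operatorname{div}=\operatorname{im}\operatorname{curl}$ in $P\otimes_Ak=K(A,x)$.

It remains to prove that $K(A,x)$ is exact at its two leftmost terms. Then $A$ is Koszul. Moreover $P\to A$ is then a resolution, since otherwise its lowest nonzero homology module $M$ would satisfy $M\otimes_Ak=0$, contradicting the graded Nakayama lemma.

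By (1), the maps $v\mapsto v\times p_{i+1}$ and $v\mapsto p_{i+1}\times v$ on $k^n$ are transposes. So the first has kernel $kp_i$. Call $\ell\in k^n$ *good* if $\ell\neq0$ and $\ell\cdot p_i=0$ for some $i$. For $v\in k^n\setminus kp_i$ we then have
$$v\cdot(p_{i+1}\times x)=\ell\cdot x,\quad\text{where }\ell=v\times p_{i+1}\text{ is good},\tag{6}$$
because $\ell\cdot p_{i+2}=0$. We now repeat the two inductions, for all $i$ at once.

**(a)** *If $p_i\cdot(a\times x)=0$, then $a\in Ax+Ap_{i+1}$.*

We have $(p_i\times a)\cdot x=0$, so $p_i\times a=b\times x$ with $\deg b=\deg a-1$. Then $p_{i-1}\cdot(b\times x)=(p_{i-1}\times p_i)\cdot a=0$. By induction $b\times x=c(p_i\times x)$ for some $c$. So $p_i\times(a-cx)=0$, which gives $a-cx\in Ap_{i+1}$.

**(b)** *If $\ell$ is good and $d(\ell\cdot x)=0$, then $d=0$.*

Say $\ell\cdot p_i=0$, and write $d\ell=b\times x$. By (a), $d\ell=c(p_{i+1}\times x)$ with $\deg c=\deg d-1$. Since $n\ge3$, there is $v\in k^n\setminus kp_i$ with $v\cdot\ell=0$. Taking the dot product with $v$ and using (6) gives $c(\ell'\cdot x)=0$ with $\ell'$ good. By induction $c=0$, so $d=0$.

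By (b), $\operatorname{grad}$ is injective. If $a\times x=0$, then (a) gives $a=cx+dp_1$ with $d(p_1\times x)=0$. Now (6) and (b) give $d=0$. ∎

For the alternating symbol of an oriented Steiner triple system, one can take $p_i=e_1$ for all $i$. This recovers Suárez-Álvarez's examples.

Next let $n=3$ and let $k$ be algebraically closed. Suppose that $v\mapsto p\times v$ has rank at least two for every $p\ne0$. Its determinant is a cubic form in $p$, so it has a nontrivial zero $p_0$. Taking kernels of this map and of its transpose extends $p_0$ to a sequence as in Theorem 4. This recovers the homological regularity of the nondegenerate three-dimensional Sklyanin algebras, first proved in [ATV].
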